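\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{Large free sets in planar graphs of maximum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dujmovi\'c and Morin proved that $n$-vertex planar graphs of bounded degree have free sets of size $\Omega(n^{0.8})$, but there are planar graphs of maximum degree 7 whose free sets have size $o(n)$. They asked whether a linear bound holds when the maximum degree is 3, 4, 5, or 6. We prove a linear bound for maximum degree 3, 4, and 5, by controlling the bridges of a Tutte path in the dual graph. For maximum degree 6 we obtain only a partial result.
\end{abstract}

\section{Introduction}

Every planar graph has a crossing-free straight-line drawing. A set $S$ of vertices is {\it collinear} if it lies on a line in some such drawing. It is {\it free} if, for every set $X$ of $|S|$ points in the plane, some such drawing places $S$ on $X$. Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote \cite{DFGMR21} proved that every collinear set is free. Free sets have many uses in graph drawing, see the survey \cite{DM24}. For instance, if a planar graph has a free set of size $k$, then any straight-line drawing of it can be untangled while $\sqrt{k}$ vertices stay fixed.

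Bose {\it et al.} \cite{BDHLMW09} showed that every $n$-vertex planar graph has a free set of size $\Omega(\sqrt n)$. Ravsky and Verbitsky \cite{RV11} observed that a large collinear set in a triangulation forces a long cycle in the dual, and deduced that some planar graphs have no collinear set of size more than $O(n^{0.986})$. Dujmovi\'c and Morin \cite{DM23} proved a converse for triangulations of bounded degree. With the circumference bound of Liu, Yu, and Zhang \cite{LYZ18}, it gives free sets of size $\Omega(n^{0.8})$ in all planar graphs of bounded degree.

It is natural to ask which planar graphs have free sets of linear size. Da Lozzo {\it et al.} \cite{DDFMR18} showed that planar graphs of treewidth at most three and 3-connected cubic planar graphs do. On the other hand, a construction of Owens \cite{Ow84} yields triangulations of maximum degree 7 that do not. Whether planar graphs of maximum degree 3, 4, 5, or 6 do is one of the open problems in \cite[Section 6]{DM24}. We settle the first three cases.

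\begin{theo}\label{main}
There is a constant $c>0$ such that every $n$-vertex planar graph of maximum degree at most 5 has a free set of size at least $cn$.
\end{theo}

In particular, every drawing of such a graph can be untangled with $\Omega(\sqrt n)$ fixed vertices, where \cite{DM23} gives $\Omega(n^{0.4})$. We do not settle the case of maximum degree 6. The following result covers part of it.

\begin{theo}\label{six}
There is a constant $c>0$ with the following property. If $G$ is a 3-connected $n$-vertex planar graph of maximum degree $\Delta$ in which every vertex on a separating triangle has degree at most 5, then $G$ has a free set of size at least $cn/\Delta^4$.
\end{theo}

We derive Theorem~\ref{main} from the result of \cite{DM23} and a coloring theorem.

\begin{theo}\label{color}
Every connected planar graph of maximum degree at most 5 has a plane embedding and a 2-coloring of its vertices such that every monochromatic cycle is a triangle bounding a face.
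\end{theo}

For maximum degree at most 4, monochromatic cycles can be avoided altogether, by a theorem of Kronk and Mitchem \cite{KM75}. Thomassen \cite{Th95} proved that every planar graph has a 2-coloring in which all monochromatic cycles are triangles. Knauer, Rambaud, and Ueckerdt \cite{KRU24} reproved this with Tutte paths in the dual, a tool that Li and Mohar \cite{LM17} had used to color planar digraphs. The new point in Theorem~\ref{color} is that no monochromatic triangle is separating. This is essential, since a line that misses a triangle also misses everything inside it.

Our approach uses Tutte paths, as does the work of Wigal and Yu \cite{WY20} on long cycles in essentially 4-connected planar graphs. When a Tutte path \cite{Tu56,Th83} need not be spanning, they control what is lost in its bridges, by an induction with conditions on the outer cycle. Their measure of the loss is the number of bridges. In our problem one bridge may contain almost the whole graph, so in place of their count we show that every bridge can be entered, all at the same time. The degree bound is needed only for bridges enclosed by a triangle.

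Section 2 recalls Tutte paths and states a rooted version of Theorem~\ref{color}, namely Theorem~\ref{technical}. Section 3 treats a 2-cut that may arise when all roots have the same color. We prove Theorem~\ref{technical} in Section 4, and the three theorems above in Section 5.

We end this section with some terminology. Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A {\it coloring} assigns one of two colors to each vertex; adjacent vertices may have the same color. A subgraph is {\it monochromatic} if all its vertices have the same color. If $u,v\in V(G)$, then $G+uv$ is obtained by adding the edge $uv$ if it is not already present. The dual of a plane graph $H$ is denoted by $H^*$, and its vertices are identified with the faces of $H$. The {\it inside} of a cycle is the open bounded region it encloses. A triangle is {\it full} if some vertex lies inside it.

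\section{Tutte paths}

Let $P$ be a path in a graph $G$. A {\it $P$-bridge} is either an edge not in $P$ with both ends on $P$, or a component of $G-V(P)$ together with all edges joining it to $P$. Its vertices on $P$ are its {\it attachments}. For $C\subseteq G$, the path $P$ is a {\it $C$-Tutte path} if every $P$-bridge has at most three attachments, and every $P$-bridge containing an edge of $C$ has at most two. A {\it circuit graph} is a pair $(G,C)$, where $G$ is a 2-connected plane graph with outer cycle $C$, and every component left by deleting a 2-cut meets $C$.

The next result is due to Thomassen \cite{Th83}. In this form it is the existence part of \cite[Theorem 2.1]{WY20}.

\begin{theo}\label{tutte}
Let $(G,C)$ be a circuit graph, let $u,v\in V(C)$ be distinct, and let $e\in E(C)$. Then $G$ has a $C$-Tutte path between $u$ and $v$ that contains $e$.
\end{theo}

We use the following standard facts about a 3-connected plane graph $H$.
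\begin{itemize}
\item[(F1)] $H^*$ is simple and 3-connected, and every face of $H$ is bounded by an induced cycle.
\item[(F2)] The cycles of $H^*$ correspond to the partitions of $V(H)$ into two nonempty sets that induce connected subgraphs; the edges of the cycle are dual to the edges between the two sets. The same holds with $H$ and $H^*$ exchanged.
\item[(F3)] A full triangle together with everything inside it forms a 3-connected graph. In particular, each of its vertices is incident with an edge inside it.
\end{itemize}
(Fact (F3) holds because every vertex inside the triangle has three paths to the triangle that are disjoint apart from that vertex.)

A {\it triad} is a pair $(G,D)$ such that $G$ is a plane graph whose outer cycle is a triangle, $G$ is $K_3$ or 3-connected, and $D$ is obtained from $G$ by deleting some (possibly no) edges of the outer triangle. The vertices of the outer triangle are the {\it roots}. Our rooted statement is as follows.

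\begin{theo}\label{technical}
Let $(G,D)$ be a triad and let $\varphi$ be a coloring of its roots. Suppose that
\begin{itemize}
\item[(i)] every vertex that is not a root and lies on a full triangle of $D$ has degree at most 5 in $D$, and
\item[(ii)] if $\varphi$ is constant, then $D\ne G$ and every root on a full triangle of $D$ has degree at most 4 in $D$.
\end{itemize}
Then $\varphi$ extends to a coloring in which every monochromatic cycle of $D$ is a triangle bounding an inner face of $G$. Moreover, if $\varphi$ is not constant, then the coloring can be chosen so that no such cycle contains a root.
\end{theo}

The smallest case shows why we require $D\ne G$ in (ii).

\begin{lem}\label{base}
Theorem~\ref{technical} holds when $|G|=3$.
\end{lem}

\begin{proof}
If $\varphi$ is constant, then $D\neq G$, so $D$ has no cycle. Otherwise the only possible cycle of $D$ receives both colors.
\end{proof}

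\section{Constant colorings and 2-cuts}

In this section $(G,D)$ and $\varphi$ satisfy the hypotheses of Theorem~\ref{technical}, $|G|\ge 4$, and $\varphi$ is constant. Name the roots $x,y,z$ so that $xy\notin E(D)$. We bring a vertex of the other color to the outer cycle.

Let $F$ be the inner face of $G$ incident with $xy$. Its boundary is an induced cycle other than the outer triangle, so it avoids $z$. Let $u\ne y$ be the neighbor of $x$ on this cycle. If $uy\in E(G)$, then $F$ is bounded by $xuyx$, by (F1). Otherwise draw the edge $uy$ in $F$. Now delete $xy$, and call the resulting plane graph $H$ the {\it opening} of $G$. Its outer cycle is $Z:=xuyzx$. Extend $\varphi$ to $V(Z)$ by giving $u$ the color not used on the roots.

Note that $D$ is a spanning subgraph of $H$, and that every edge of $H$ not in $D$ lies on $Z$. Also, a triangle of $D$ that bounds an inner face of $H$ bounds an inner face of $G$.

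\begin{lem}\label{2cut}
Suppose that Theorem~\ref{technical} holds for all triads with fewer than $|G|$ vertices. If $H$ is not 3-connected, then it holds for $(G,D)$ and $\varphi$.
\end{lem}

\begin{proof}
Since $H+xy$ is 3-connected, any set of at most two vertices that disconnects $H$ separates $x$ from $y$. Because of the paths $xuy$ and $xzy$, this set is $\{u,z\}$. Hence, by planarity, either $uz\in E(H)$ or $uz$ can be drawn in an inner face of $H$. In both cases $uz$ lies inside $Z$.

For $w\in\{x,y\}$, let $G_w$ consist of the triangle $wuzw$ and everything inside it in $H+uz$, and let $D_w:=D\cap G_w$. Drawing $xy$ outside $Z$ turns $H+uz$ into a 3-connected plane graph. So $(G_w,D_w)$ is a triad by (F3). It has fewer vertices than $G$, it satisfies (i), and $\varphi$ is not constant on its roots. Apply Theorem~\ref{technical} to both triads and combine the colorings.

As $u$ and $z$ have different colors, a monochromatic cycle of $D$ lies in $D_x$ or in $D_y$. It is therefore a triangle of $D$ bounding an inner face of $H$, and hence of $G$.
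\end{proof}

The next lemma is the only place where the bound 4 in (ii) is applied.

\begin{lem}\label{edge}
One of the edges $zx$ and $zy$ lies on no full triangle of $D$.
\end{lem}

\begin{proof}
Suppose that $zxpz$ and $zyqz$ are full triangles of $D$. As $xy\notin E(D)$, we have $p\ne y$ and $q\ne x$. So each of the two triangles contains an edge of the outer cycle of $G$ that the other does not. Since triangles in a plane graph do not cross, their insides are disjoint. By (F3), $z$ is incident with an edge inside each of them. Together with $zx$, $zy$, and $zp$, these are five edges of $D$ at $z$, contrary to (ii).
\end{proof}

\section{Proof of Theorem~\ref{technical}}

We use induction on $|G|$. By Lemma~\ref{base}, we may assume that $|G|\ge 4$. We first define a plane graph $H$ with outer cycle $Z$, a vertex $b$ of $Z$, and an edge $g$ of $Z$.

If $\varphi$ is not constant, let $H:=G$, let $b$ be the root whose color differs from that of the other two, and let $g$ be the edge joining the other two.

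If $\varphi$ is constant, let $H$ be the opening of $G$, with the notation of Section 3, and let $b:=u$. By Lemma~\ref{2cut}, we may assume that $H$ is 3-connected. By Lemma~\ref{edge}, we may write $\{zx,zy\}=\{g,g'\}$, where $g'$ lies on no full triangle of $D$.

In both cases $H$ is 3-connected, $V(H)=V(G)$, all edges of $H$ not in $D$ lie on $Z$, and $b$ is the only vertex of its color on $Z$.

\medskip

Let $f_0$ be the outer face of $H$. Let $f_1,f_2$ be the inner faces incident with the two edges of $Z$ at $b$, and let $f_3$ be the inner face incident with $g$. These four faces are distinct by (F1). Let $C$ be the cycle bounding the face of $H^*-f_0$ that contained $f_0$, and regard it as the outer cycle. The vertices of $C$ are exactly the inner faces of $H$ that are incident with a vertex of $Z$. Since $H^*$ is 3-connected, $(H^*-f_0,C)$ is a circuit graph.

Apply Theorem~\ref{tutte} with an edge of $C$ at $f_3$. We obtain a $C$-Tutte path $P$ in $H^*-f_0$ between $f_1$ and $f_2$ that contains $f_3$. Let $Q$ be the cycle obtained from $P$ by adding $f_0f_1$ and $f_0f_2$.

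By (F2), $Q$ defines a coloring $\psi$ of $H$ in which both color classes induce connected subgraphs, and an edge has ends of different colors exactly when it is dual to an edge of $Q$. The only such edges on $Z$ are the two at $b$. So we may assume that $\psi$ extends $\varphi$.

Let $\mathcal K$ be the set of components of $H^*-V(Q)$.

\begin{itemize}
\item[(1)] Each $K\in\mathcal K$ has exactly three neighbors on $Q$. If $K$ meets $C$, then $f_0$ is one of them.
\end{itemize}
Indeed, $K$ has at least three neighbors, since $H^*$ is 3-connected and $|Q|\ge4$. If $K$ avoids $C$, then it is not adjacent to $f_0$ and has at most three neighbors on $P$. If $K$ meets $C$, then its $P$-bridge contains an edge of $C$, so $K$ has at most two neighbors on $P$. $\Box$

\medskip

Let $K\in\mathcal K$. Both $K$ and $H^*-V(K)$ are connected. So, by (F2), there is a cycle $Z_K$ in $H$ such that the faces inside $Z_K$ are exactly the vertices of $K$. Let $H_K$ consist of $Z_K$ and everything inside it. The graphs $H_K$ are pairwise edge-disjoint, since faces in different members of $\mathcal K$ are not adjacent.

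\begin{itemize}
\item[(2)] Each $H_K$ is monochromatic under $\psi$, and every cycle of $H$ that is monochromatic under $\psi$ lies in some $H_K$.
\end{itemize}
The first part holds because $H_K$ is connected and none of its edges is dual to an edge of $Q$. For the second, $Q$ does not cross a monochromatic cycle, and lies outside it because $f_0\in V(Q)$. The faces inside the cycle form a connected subgraph of $H^*$, so they belong to a single $K$. $\Box$

\begin{itemize}
\item[(3)] $Z_K$ is the union of three edge-disjoint paths, one in the boundary of each neighbor of $K$. The three ends of these paths are precisely the vertices of $H_K$ that are incident with an edge not in $H_K$.
\end{itemize}
Label each edge of $Z_K$ by the incident face outside $Z_K$. By (1), there are three labels. Suppose that the edges with some label $f$ are not consecutive on $Z_K$. Then two of them divide $Z_K$ into two parts, each containing a label other than $f$. Their duals and a path in $K$ form a cycle in $H^*$ that separates two vertices of $Q-f$. This is impossible, since $Q-f$ is connected and disjoint from that cycle. So each label occupies a path.

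Every face of $H$ is bounded by a cycle. Hence two consecutive edges of $Z_K$ have the same label if and only if their common vertex is incident with no edge outside $Z_K$. $\Box$

\medskip

We call the three paths in (3) the {\it sides} of $K$, and their ends the {\it corners} of $K$.

\begin{itemize}
\item[(4)] If $H_K$ meets $Z$, then $\varphi$ is constant, the edge $g'$ is a side of $K$, and $b\notin V(H_K)$. Every vertex of $Z$ in $H_K$ is a corner of $K$.
\end{itemize}
By (1), $K$ has a side on $Z$. The edge $g$ and the two edges of $Z$ at $b$ lie in no $H_K$, because both faces incident with each of them are on $Q$. So $Z$ has a fourth edge. This means that $\varphi$ is constant and that the side is $g'$. The ends of $g'$ differ in color from $b$, so $b\notin V(H_K)$ by (2). Finally, every vertex of $Z$ is incident with $g$ or with an edge of $Z$ at $b$, so the last assertion follows from (3). $\Box$

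\medskip

Next we turn $H_K$ into a triad. Consider a side of $K$ with more than one edge, and let $f\in V(Q)$ be the face along it. By (4), $f\ne f_0$. The ends of this side are not adjacent in $H$. Otherwise, by (F1), the side and the edge between its ends would form the whole boundary of $f$. That boundary would then be monochromatic under $\psi$, although $f$ lies on $Q$. So we can join the ends of the side by a new edge drawn in $f$.

Let $G_K$ be obtained from $H_K$ by doing this for each side with more than one edge, and let $D_K:=D\cap H_K$. By (F3), applied to $H$ with the new edges added, $G_K$ is $K_3$ or 3-connected. By (4), the only edge of $H_K$ that can be missing from $D$ is the side $g'$. Thus $(G_K,D_K)$ is a triad whose roots are the corners of $K$. Moreover, $|G_K|<|G|$, since $H_K$ is monochromatic under $\psi$ and $H$ is not.

If the corners all have the same color, we can apply induction to this triad only when $D_K\ne G_K$. Now $D_K=G_K$ means that $Z_K$ is a triangle of $D$. In that case call $K$ {\it trivial} if $Z_K$ is not full, and {\it stuck} if it is full.

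\begin{itemize}
\item[(5)] If $K$ is stuck, then $H_K$ avoids $Z$, and each corner of $K$ is incident with at most two edges of $H$ not in $H_K$. Moreover, $H_K$ and $H_{K'}$ are disjoint for distinct stuck $K,K'$.
\end{itemize}
The first assertion follows from (4) and the choice of $g'$. So the corners of $K$ are not roots of $G$, and all their edges belong to $D$. By (i), they have degree at most 5 in $H$. By (F3), they have degree at least 3 in $H_K$. This gives the second assertion. A common vertex of $H_K$ and $H_{K'}$ would be a corner of both, of degree at least 6. $\Box$

\medskip

We now change the color of one corner of each stuck component. The connectivity of the color classes tells us which corner to take. For $v\in V(H)$, let $d(v)$ be the length of a shortest path from $v$ to $Z$ that is monochromatic under $\psi$. Such a path exists, since both color classes are connected and meet $Z$.

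For each stuck $K$, choose $s_K\in V(H_K)$ with $d(s_K)$ minimum. By (5), $d(s_K)>0$. So $s_K$ has a neighbor $p(s_K)$ with the same color under $\psi$ and with $d(p(s_K))<d(s_K)$. This neighbor is not in $H_K$; hence $s_K$ is a corner of $K$. Let
\[
S:=\{s_K: K\in\mathcal K \mbox{ is stuck}\}.
\]
By (5), $S$ avoids $Z$, and $S\cap V(H_K)=\{s_K\}$ for each stuck $K$. Let $\psi'$ be obtained from $\psi$ by changing the color of every vertex of $S$.

\begin{itemize}
\item[(6)] If $K$ is not trivial, then $(G_K,D_K)$ and the restriction of $\psi'$ to the corners of $K$ satisfy (i) and (ii).
\end{itemize}
By (4), a vertex of $H_K$ that is not a corner is not a root of $G$. So (i) is inherited from $(G,D)$.

Suppose that $\psi'$ is constant on the corners. Then $K$ is not stuck, so $D_K\ne G_K$. Let $v$ be a corner on a full triangle of $D_K$. If $v\in V(Z)$, then by (4), $v$ is a root of $G$ and $\varphi$ is constant; so $v$ has degree at most 4 in $D$. If $v\notin V(Z)$, then $v$ has degree at most 5 in $D$, and by (3) one of its edges in $D$ is not in $D_K$. In either case $v$ has degree at most 4 in $D_K$. $\Box$

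\medskip

For each $K$ that is not trivial, keep the colors given by $\psi'$ on the corners, and recolor the other vertices of $H_K$ using the induction hypothesis. By (3), these recolorings do not interfere with one another. Let $\chi$ be the resulting coloring of $H$. It extends $\varphi$, by (4) and since $S$ avoids $Z$.

\begin{itemize}
\item[(7)] Every cycle of $H$ that is monochromatic under $\chi$ lies in some $H_K$.
\end{itemize}
Call an edge of $H$ {\it loose} if it lies in no $H_K$. By (3), an end $v$ of a loose edge satisfies $\chi(v)\ne\psi(v)$ if and only if $v\in S$.

Suppose that a cycle $W$ violates (7). Let $S_W$ be the set of vertices $s\in S$ that are incident with a loose edge of $W$ other than $sp(s)$. By (2), $W$ has an edge whose ends differ under $\psi$, and this edge is loose. Its ends agree under $\chi$, so one of them is in $S$, and hence in $S_W$. Choose $s=s_K\in S_W$ with $d(s)$ minimum, and let $e\ne sp(s)$ be a loose edge of $W$ at $s$.

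By (5), $e$ and $sp(s)$ are the only edges at $s$ that are not in $H_K$. Any other graph $H_{K'}$ containing $s$ would contain two edges at $s$, neither of them $e$. So there is no such graph, and $sp(s)$ is loose.

The second edge of $W$ at $s$ is not in $H_K$. For otherwise $W$ would have to leave $H_K$ at another corner of $K$, and both other corners differ from $s$ under $\chi$. Therefore $W$ contains $sp(s)$.

Now $s$ and $p(s)$ agree under both $\psi$ and $\chi$, and $\chi(s)\ne\psi(s)$. As $p(s)$ is an end of a loose edge, it follows that $p(s)\in S$. Since $d(p(p(s)))<d(p(s))<d(s)$, we have $p(p(s))\ne s$. Thus the edge $sp(s)$ shows that $p(s)\in S_W$, contradicting the choice of $s$. $\Box$

\medskip

Finally, let $W$ be a cycle of $D$ that is monochromatic under $\chi$. By (7), $W\subseteq D_K$ for some $K$. Either $K$ is trivial or the induction hypothesis was applied to it. In both cases $W$ is a triangle bounding an inner face of $G_K$. Since $W$ contains none of the edges added to $H_K$, this is an inner face of $H$, and hence of $G$. If $\varphi$ is not constant, then $W$ contains no root, by (4). \qed

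\section{Proofs of Theorems~\ref{main}, \ref{six}, and \ref{color}}

Call a connected plane graph with a coloring {\it good} if every monochromatic cycle is a triangle bounding a face, and the graph itself is not a monochromatic triangle. A face is {\it available} if it is not bounded by a monochromatic triangle. In a good graph, every edge is incident with an available face. For otherwise its two faces would give a monochromatic 4-cycle, or the whole graph would be a monochromatic triangle.

\begin{lem}\label{three}
Let $G$ be a 3-connected plane graph in which every vertex on a separating triangle has degree at most 5, and let $uv\in E(G)$. Then every coloring of $\{u,v\}$ extends to a good coloring of $G$ in which no monochromatic cycle contains $uv$.
\end{lem}

\begin{proof}
Take a face incident with $uv$, and let $w\ne v$ be the neighbor of $u$ on its boundary. Draw $vw$ in this face if $vw\notin E(G)$. By (F1), $uvwu$ bounds a face of $G+vw$, which we take as the outer face. Then $(G+vw,G)$ is a triad. Every full triangle of $G$ other than the outer one is separating, so (i) holds. Color $w$ differently from $u$, and apply Theorem~\ref{technical}.
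\end{proof}

\begin{lem}\label{two}
Let $G$ be a 2-connected planar graph of maximum degree at most 5, and let $uv\in E(G)$. For every coloring of $\{u,v\}$, there are an embedding of $G$ and a good extension of the coloring in which no monochromatic cycle contains $uv$.
\end{lem}

\begin{proof}
We use induction on $|G|$. The assertion is clear if $G$ is a triangle, and follows from Lemma~\ref{three} if $G$ is 3-connected. So we may write $G=G_1\cup G_2$, where $G_1,G_2$ are edge-disjoint, $V(G_1\cap G_2)=\{s,t\}$, $|G_1|,|G_2|\ge3$, $uv\in E(G_1)$, and $st\notin E(G_2)$.

Each of $s,t$ has a neighbor in both $G_1-\{s,t\}$ and $G_2-\{s,t\}$. So $G_1+st$ and $G_2+st$ are 2-connected planar graphs of maximum degree at most 5. Apply induction to $G_1+st$ and the edge $uv$. Then apply it to $G_2+st$ and the edge $st$, with the colors that $s,t$ have just received. Both faces of $G_2+st$ at $st$ are available, and $G_2$ has no monochromatic path between $s$ and $t$.

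Delete $st$ from $G_2+st$, and take the merged face as the outer face of $G_2$. Draw $G_2$ in an available face of $G_1+st$ incident with $st$, and delete $st$ if it is not in $G$. Every monochromatic cycle of $G$ lies in $G_1$ or in $G_2$. It is therefore a triangle avoiding the edge $uv$, and the face it bounded has not been changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{color}]
We show by induction on $|G|$ that $G$ has an embedding with a good coloring. This is trivial if $|G|\le2$, and follows from Lemma~\ref{two} if $G$ is 2-connected. Otherwise $G=G_1\cup G_2$, where $G_1,G_2$ are smaller connected graphs with exactly one common vertex $v$. Apply induction to both, and exchange the two colors in $G_2$ if they disagree at $v$. Take an available face of $G_2$ at $v$ as its outer face, and draw $G_2$ in an available face of $G_1$ at $v$. The result is good.
\end{proof}

To pass from colorings to free sets, we use three known results.
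\begin{itemize}
\item[(A)] Every planar graph on at least four vertices with maximum degree $\Delta$ is a spanning subgraph of a triangulation of maximum degree at most $\lceil 3\Delta/2\rceil+11$ (Kant and Bodlaender \cite{KB97}, as quoted in \cite{DM23}).
\item[(B)] There is a constant $c_0>0$ such that every triangulation of maximum degree $\Delta$ whose dual has a cycle of length $\ell$ has a collinear set of size at least $c_0\ell/\Delta^4$ \cite[Theorem 1]{DM23}.
\item[(C)] Every collinear set in a planar graph is free \cite{DFGMR21}.
\end{itemize}

\begin{lem}\label{convert}
There is a constant $c_1>0$ with the following property. Let $G$ be a connected plane graph with $n\ge4$ vertices and maximum degree $\Delta$. If $G$ has a coloring in which every monochromatic cycle bounds a face, then $G$ has a collinear set of size at least $c_1n/\Delta^4$.
\end{lem}

\begin{proof}
Among all such colorings, choose one with the most edges between the color classes $A$ and $B$. If all neighbors of a vertex had its own color, then changing that color would create no monochromatic cycle and would increase the number of these edges. So there are at least $n/2$ edges between $A$ and $B$.

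As long as some face is incident with two different components of the same color class, join these components by an edge drawn in that face. Such a step creates no monochromatic cycle, and does not alter any face bounded by one. Let $G'$ be the final graph. We claim that $A$ and $B$ induce connected subgraphs of $G'$.

No cycle of $G'[B]$ separates two vertices of $A$. So any two vertices of $A$ are joined by an arc that avoids $G'[B]$ and all other vertices. Every edge crossed by this arc has an end in $A$. Hence consecutive faces along the arc share a vertex of $A$. Since each face of $G'$ meets at most one component of $G'[A]$, the two vertices lie in the same component. The argument for $B$ is the same.

We next reduce the degrees. Each face $f$ of $G$ is an open disc, and each edge added in $f$ joins two angles of $f$. Group the angles of $f$ according to the components that these added edges form on them. Each group is monochromatic, and no two groups interlace around $f$. We may therefore replace the added edges of each group by a path through its angles, in their order around $f$, without creating crossings. Discard any loops or repeated edges. Both color classes remain connected, and each angle receives at most two edges. So the new graph has maximum degree at most $3\Delta$.

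By (A), this graph is a spanning subgraph of a triangulation $T$ of maximum degree $O(\Delta)$. The sets $A$ and $B$ induce connected subgraphs of $T$. By (F2), $T^*$ has a cycle of length at least $n/2$. By (B), $T$ has a collinear set of size $\Omega(n/\Delta^4)$. This set is also collinear in $G$, since $G$ is a spanning subgraph of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c:=\min\{1/3,\,c_1/5^4\}$. By Theorem~\ref{color} and Lemma~\ref{convert}, each component of $G$ with $m\ge4$ vertices has a collinear set of size at least $cm$. For smaller components, a single vertex suffices. Draw the components side by side with their collinear sets on one line. We obtain a collinear set of size at least $cn$, which is free by (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Apply Lemma~\ref{three}, Lemma~\ref{convert}, and (C).
\end{proof}

\end{document}
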